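\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{nosep,label=(\alph*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{umain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sing}{\mathsf s}
\newcommand{\blk}{\mathsf b}
\newcommand{\Tb}{T_{\mathrm{block}}}
\newcommand{\Tx}{T_{\mathrm{cross}}}
\newcommand{\oi}[2]{\mathopen]#1,#2\mathclose[}

\begin{document}

\title[Parameter Values of Non-Hyperoctahedral Categories]
{Non-Hyperoctahedral Categories\\ of Two-Colored Partitions:\\
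A Short Derivation of the Parameter Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mang and Weber assign six sets of integers to each category of two-colored
partitions. They prove that for a non-hyperoctahedral category the resulting
tuple lies in one of fourteen explicit families. We give a short proof of this
theorem which uses only the elementary closure properties of categories. The
general constraints come from a subgroup of $\Z\times\{\pm1\}$. The additional
constraints for pair partitions come from counting modulo two how often a walk
passes a given level. In particular, the classification of categories of
neutral pair partitions, on which the original proof depends, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Banica and Speicher \cite{BaSp09} used Woronowicz's duality theorem \cite{Wo88}
to construct compact quantum groups from categories of partitions. The
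two-colored categories of Tarrago and Weber \cite{TaWe18} play the same role
for quantum subgroups of the free unitary quantum group. Among the classes that
have been classified are the non-crossing categories \cite{TaWe18}, the
globally colorized ones \cite{Gr18} and those consisting of neutral pair
partitions \cite{MaWe20,MaWe21a}.

For the large class of \emph{non-hyperoctahedral} categories, Mang and Weber
\cite{MaWe21b} introduced an invariant $Z=(F,V,\Sigma,L,K,X)$. Its components
record block sizes, color sums of blocks, total color sums, and three kinds of
color distances. They wrote down a set $\mathsf Q$ of tuples, each of which
defines a category, and showed in \cite{MaWe21c} that $Z$ takes no other
values. The latter result is the subject of this article. (All definitions are
recalled in Section~\ref{sec:reminder}.)

\begin{umain}[Mang and Weber; Theorem~\ref{thm:main} below]
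If $\C$ is a non-hyperoctahedral category of two-colored partitions, then
$Z(\C)\in\mathsf Q$.
\end{umain}

The only earlier proof known to us is that of \cite{MaWe21c}. It has two long
parts. The first splits the distance sets according to colors, verifies eight
axioms for nine sets of integers, and solves these axioms. This includes a
reduction of crossing blocks to crossing pairs by a table of twenty
configurations, and a proof that crossing distances do not depend on colors.
The second part treats pair partitions through several separate normal form
arguments. Its deepest assertion is that in certain cases the positive integers
missing from $X$ form a semigroup. This is obtained by a reduction to the
classification in \cite{MaWe21a}.

The proof given here differs in two ways.
\begin{enumerate}[label=(\arabic*)]
\item We allow any two legs of a block, not only subsequent ones, and we always
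adjust the colors on the side of the block, never on the side of the crossing.
Then $K$ and $L$ are the two fibers of a group acting on $X$. Neither the
reduction to crossing pairs nor the color independence of crossing distances is
required (Section~\ref{sec:group}).
\item We read a coloring as a walk, as one does for Dyck paths. If a stretch of
the walk passes some level an odd number of times, then the points on that
level cannot all be paired within the stretch. This one observation gives the
divisibility of $\Sigma$ and all further constraints on $X$ for pair
partitions, including the semigroup property (Section~\ref{sec:parity}).
\end{enumerate}

The other ingredients come from earlier work, and we prove them again to keep
the article self-contained. Partitions are written on one line as in
\cite{Gr18}. Doubling is the projection of \cite[Lemma~3.3]{MaWe21c} in this
notation. Section~\ref{sec:blocks} follows \cite{TaWe18} and
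\cite[Sections~4, 5 and~8.1]{MaWe21c}. The operations in Lemma~\ref{lem:types}
are among those used in \cite[Section~7.3]{MaWe21c}. The closest precursor of
our Parity Lemma is the count of residue classes in a monochromatic partition
in \cite[Proposition~8.2]{MaWe21c}.

\section{Reminder on Definitions}\label{sec:reminder}

We write $\N=\{1,2,\ldots\}$ and $\pm S\coloneqq S\cup(-S)$ for $S\subseteq\Z$.

\subsection{Partitions and Categories}
A \emph{two-colored partition} consists of an upper and a lower row of finitely
many points, each white ($\circ$) or black ($\bullet$), and a decomposition of
the set of points into \emph{blocks}. The elements of a block are its
\emph{legs}. A \emph{category} is a set of such partitions which is closed under
tensor products, composition and involution, and which contains the two
identity partitions and the two pairs of oppositely colored lower points
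\cite{TaWe18}.

The points are ordered cyclically, from left to right on the lower row and then
from right to left on the upper row. The \emph{normalized color} of a point is
its color on the lower row and the opposite color on the upper row. Categories
are closed under rotations, which move points between the rows. Rotations
preserve blocks, cyclic order and normalized colors, and $Z$ depends on nothing
else. Hence, \emph{from now on all partitions have an empty upper row}. We write
$\alpha<\beta$ if $\alpha$ lies to the left of $\beta$. For $\alpha\neq\beta$,
the set $\oi\alpha\beta$ consists of the points strictly after $\alpha$ and
before $\beta$ in the cyclic order. Two distinct blocks \emph{cross} if there
are four points $\alpha<\beta<\alpha'<\beta'$ with $\alpha,\alpha'$ in one of
them and $\beta,\beta'$ in the other.

\begin{notation}
For $n\in\N$, let $\blk_n$ be the partition with $2n$ points, colored
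${\circ}{\bullet}\cdots{\circ}{\bullet}$, which form a single block. Let $\sing$
be the partition with two points, colored ${\circ}{\bullet}$, which form two
singleton blocks.
\end{notation}

We will use only the following standard facts (see \cite[Section~1]{TaWe18} or
\cite[Section~2]{MaWe21a}). Every category contains $\blk_1$ and is closed under
\begin{itemize}
\item \emph{concatenation} $p\otimes q$;
\item \emph{rotation}, which moves the first point to the end;
\item \emph{reflection} $p\mapsto\tilde p$, which reverses the order of the
points and inverts all colors;
\item \emph{erasing a turn}, which merges the blocks of two neighboring points
of opposite colors and deletes these two points.
\end{itemize}
The mirror image in $\tilde p$ of a point $\alpha$ or a set $S$ is denoted by
$\tilde\alpha$ or $\tilde S$.

\begin{definition}
A category $\C$ is \emph{case $\cO$} if $\sing\notin\C$ and $\blk_2\notin\C$,
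\emph{case $\cB$} if $\sing\in\C$ and $\blk_2\notin\C$, and \emph{case $\cS$} if
$\sing\in\C$ and $\blk_2\in\C$. In these three cases it is called
\emph{non-hyperoctahedral}.
\end{definition}

\subsection{The Parameters}
We identify $\circ$ with $1$ and $\bullet$ with $-1$. In a partition $p$, let
$\sigma(\alpha)$ be the color of a point $\alpha$, let $\sigma(S)$ be the sum of
the colors in a set $S$, and let $\Sigma(p)$ be the sum of all colors. The
\emph{color distance} from $\alpha$ to $\beta\neq\alpha$ is the integer
\[
\delta(\alpha,\beta)\coloneqq
\tfrac12\sigma(\alpha)+\sigma(\oi\alpha\beta)+\tfrac12\sigma(\beta).
\]
This is the definition of Mang and Weber, written without a case distinction. It
gives at once
\begin{align}
\delta(\alpha,\beta)+\delta(\beta,\alpha)&=\Sigma(p),\label{eq:swap}\\
\delta(\alpha,\beta)+\delta(\beta,\gamma)&=\delta(\alpha,\gamma)
\qquad\text{if }\alpha<\beta<\gamma.\label{eq:add}
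\end{align}
We say that a leg $\beta$ of a block \emph{follows} a leg $\alpha\neq\beta$ of
the same block if $\oi\alpha\beta$ contains no leg of that block.

\begin{definition}[\cite{MaWe21b}]
For a category $\C$, the tuple $Z(\C)=(F,V,\Sigma,L,K,X)$ consists of the sets
of values taken by the following quantities, as $p$ runs through $\C$:
\begin{itemize}
\item[$F$:] $|B|$, where $B$ is a block of $p$;
\item[$V$:] $\sigma(B)$, where $B$ is a block of $p$;
\item[$\Sigma$:] $\Sigma(p)$;
\item[$L$:] $\delta(\alpha,\beta)$, where $\beta$ follows $\alpha$ in a block and
$\sigma(\alpha)=\sigma(\beta)$;
\item[$K$:] $\delta(\alpha,\beta)$, where $\beta$ follows $\alpha$ in a block and
$\sigma(\alpha)\neq\sigma(\beta)$;
\item[$X$:] $\delta(\alpha,\beta)$, where the blocks of $\alpha$ and $\beta$ cross.
\end{itemize}
\end{definition}

\begin{definition}[\cite{MaWe21b}]\label{def:Q}
The set $\mathsf Q$ consists of the tuples in the table below. Here
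$u\in\{0\}\cup\N$, $m\in\N$, $D\subseteq\{0,\ldots,\lfloor m/2\rfloor\}$ and
$E\subseteq\{0\}\cup\N$ are arbitrary, and $N$ is any subsemigroup of $(\N,+)$,
possibly empty.
\[
\begin{array}{r|cccccc}
 &F&V&\Sigma&L&K&X\\ \hline
1&\{2\}&\pm\{0,2\}&2um\Z&m\Z&m\Z&\Z\\
2&\{2\}&\pm\{0,2\}&2um\Z&m+2m\Z&2m\Z&\Z\\
3&\{2\}&\pm\{0,2\}&2um\Z&m+2m\Z&2m\Z&\Z\setminus m\Z\\
4&\{2\}&\{0\}&\{0\}&\emptyset&m\Z&\Z\\
5&\{2\}&\pm\{0,2\}&\{0\}&\{0\}&\{0\}&\Z\setminus(\pm N)\\
6&\{2\}&\{0\}&\{0\}&\emptyset&\{0\}&\Z\setminus(\pm N)\\
7&\{2\}&\{0\}&\{0\}&\emptyset&\{0\}&\Z\setminus(\pm N\cup\{0\})\\ \hline
8&\{1,2\}&\pm\{0,1,2\}&um\Z&m\Z&m\Z&\Z\setminus(\pm D+m\Z)\\
9&\{1,2\}&\pm\{0,1,2\}&2um\Z&m+2m\Z&2m\Z&\Z\setminus(\pm D+m\Z)\\
10&\{1,2\}&\pm\{0,1\}&um\Z&\emptyset&m\Z&\Z\setminus(\pm D+m\Z)\\
11&\{1,2\}&\pm\{0,1,2\}&\{0\}&\{0\}&\{0\}&\Z\setminus(\pm E)\\
12&\{1,2\}&\pm\{0,1\}&\{0\}&\emptyset&\{0\}&\Z\setminus(\pm E)\\ \hline
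13&\N&\Z&um\Z&m\Z&m\Z&\Z\setminus(\pm D+m\Z)\\
14&\N&\Z&\{0\}&\{0\}&\{0\}&\Z\setminus(\pm E)
\end{array}
\]
\end{definition}

In \cite{MaWe21c} the sets $\pm N$, $\pm N\cup\{0\}$, $\pm D+m\Z$ and $\pm E$
are called $N_0$, $N_0'$, $D_m$ and $E_0$. For the rest of the article we fix a
non-hyperoctahedral category $\C$ and write $Z(\C)=(F,V,\Sigma,L,K,X)$.

\section{Tools: Gluing and Doubling}\label{sec:tools}

Let $p,q\in\C$. To \emph{glue} a point of $q$ to an oppositely colored point of
$p$, rotate the former to the last position of $q$ and the latter to the first
position of $p$, and erase the resulting turn from $q\otimes p$. The outcome
lies in $\C$.

Gluing a point of $\sing$ to a point $\alpha$ replaces $\alpha$ by a singleton
of the same color. Thus, if $\sing\in\C$, we may \emph{disconnect} any point
from its block without leaving $\C$.

\begin{lemma}[Doubling]\label{lem:double}
Let $I$ be an interval of points of $p\in\C$. Then $\C$ contains the partition
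whose points are those of $I$ followed by those of $\tilde I$ and whose blocks
are
\begin{itemize}
\item $B$ and $\tilde B$, for each block $B\subseteq I$ of $p$, and
\item $(B\cap I)\cup(\tilde B\cap\tilde I)$, for each other block $B$ of $p$
which meets $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate $I$ to the beginning of $p$. In $p\otimes\tilde p$, erase the turns
$\{\alpha,\tilde\alpha\}$ with $\alpha\notin I$, working outward from the middle.
This merges $B$ with $\tilde B$ exactly when $B\not\subseteq I$.
\end{proof}

\section{Step 1: The Components $F$ and $V$}\label{sec:blocks}

\begin{proposition}\label{prop:FV}\leavevmode
\begin{enumerate}
\item In case $\cO$ we have $F=\{2\}$. Moreover, $V=\{0\}$ if $L=\emptyset$, and
$V=\pm\{0,2\}$ otherwise.
\item In case $\cB$ we have $F=\{1,2\}$. Moreover, $V=\pm\{0,1\}$ if
$L=\emptyset$, and $V=\pm\{0,1,2\}$ otherwise.
\item In case $\cS$ we have $F=\N$, $V=\Z$ and $0\in L$.
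\end{enumerate}
\end{proposition}

\begin{proof}
Since $\blk_1\in\C$, we have $2\in F$ and $0\in V$. Reflection shows $V=-V$.

Doubling a singleton block gives $\sing$ up to rotation. So $1\in F$ if and only
if $\sing\in\C$. Next, suppose that some block has three legs
$\alpha<\beta<\gamma$. After doubling $[\alpha,\beta]$, the neighbors $\beta$ and
$\tilde\beta$ lie in one block together with $\alpha$. Doubling
$\{\beta,\tilde\beta\}$ in this new partition gives $\blk_2$ up to rotation. This
determines $F$ in cases $\cO$ and $\cB$. It also determines $V$, because a
singleton has color sum $\pm1$, and a pair has color sum $\pm 2$ if it
contributes to $L$ and $0$ if it does not.

In case $\cS$, gluing $\blk_n$ to $\blk_2$ gives $\blk_{n+1}$, so all $\blk_n$
lie in $\C$. Disconnecting the black points of $\blk_n$ leaves a block of size
$n$ and color sum $n$. For $n=2$ its legs have color distance $0$.
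\end{proof}

\section{Step 2: The Group behind $\Sigma$, $L$, $K$ and $X$}\label{sec:group}

The set $\Sigma$ is a subgroup of $\Z$, because $\Sigma(\blk_1)=0$,
$\Sigma(p\otimes q)=\Sigma(p)+\Sigma(q)$ and $\Sigma(\tilde p)=-\Sigma(p)$.

\begin{definition}
The \emph{type} of an ordered pair $(\alpha,\beta)$ of distinct points is the
triple $(\sigma(\alpha),\delta(\alpha,\beta),\sigma(\beta))$. Let $\Tb$ be the
set of types of pairs in a common block, and $\Tx$ the set of types of pairs in
crossing blocks, both taken over all partitions in $\C$.
\end{definition}

\begin{lemma}\label{lem:types}
Let $T$ be $\Tb$ or $\Tx$, and let $(a,d,b)\in T$.
\begin{enumerate}
\item $(a,d+t,b)\in T$ for every $t\in\Sigma$.
\item $(b,-d,a)\in T$ and $(-a,d,-b)\in T$.
\item If $(c,e,-a)\in\Tb$, then $(c,e+d,b)\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ in $p\in\C$ witness that $(a,d,b)\in T$.

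(a) Rotate $\alpha$ to the last position and take $q\in\C$ with $\Sigma(q)=t$.
Passing to $p\otimes q$ adds the points of $q$ to $\oi\alpha\beta$.

(b) By \eqref{eq:swap}, the pair $(\beta,\alpha)$ has type $(b,\Sigma(p)-d,a)$.
So (a) gives the first claim. The pair $(\tilde\beta,\tilde\alpha)$ in $\tilde p$
has type $(-b,-d,-a)$. Applying the first claim to this type gives the second.

(c) Let $(\gamma,\gamma')$ in $q\in\C$ witness that $(c,e,-a)\in\Tb$, and glue
$\gamma'$ to $\alpha$. Before the turn $\{\gamma',\alpha\}$ is erased we have
$\gamma<\gamma'<\alpha<\beta$, so $\delta(\gamma,\beta)=e+0+d$ by
\eqref{eq:add}. Erasing the turn does not change this distance. Afterwards
$\gamma$ has taken over the role of $\alpha$: it precedes all remaining points of
$p$, and it shares a block with exactly those of them which shared a block with
$\alpha$. Hence $\gamma$ and $\beta$ lie in a common block, or in crossing
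blocks, if $\alpha$ and $\beta$ did.
\end{proof}

\begin{proposition}\label{prop:group}
There is an integer $m\geq0$ with $K\cup L=m\Z$, and $(L,K)$ has one of the
forms
\[
\mathrm{(I)}\ \ (m\Z,m\Z),\qquad
\mathrm{(II)}\ \ (m+2m\Z,2m\Z)\text{ with }m\geq1,\qquad
\mathrm{(III)}\ \ (\emptyset,m\Z).
\]
Moreover, $\Sigma$ is a subgroup of $K$, and $X=-X=X+m\Z$.
\end{proposition}

\begin{proof}
Consider the set
\[
G\coloneqq\{(d,-ab)\mid(a,d,b)\in\Tb\}\subseteq\Z\times\{\pm1\}.
\]
By the second claim of Lemma~\ref{lem:types}(b), each element of $G$ comes from
a triple in $\Tb$ whose last color we may prescribe. So Lemma~\ref{lem:types}(c)
and the identity $(ca)(-ab)=-cb$ show that $G$ is closed under the group
operation. It is closed under inverses by Lemma~\ref{lem:types}(b), and it
contains $(0,1)$ because $\blk_1\in\C$. Thus $G$ is a group.

Every type in $\Tb$ is realized by a block with exactly two legs. In case $\cO$
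there are no other blocks, and in cases $\cB$ and $\cS$ we can disconnect any
further legs. Two such legs follow each other, so
\[
K=\{d\mid(d,1)\in G\}\qquad\text{and}\qquad L=\{d\mid(d,-1)\in G\}.
\]
Hence $K\cup L$, the image of $G$ in $\Z$, is a group $m\Z$. Furthermore, $K$ is
a subgroup of it, and $L$ is empty or a coset of $K$. If $L$ is neither empty
nor equal to $K$, then $K$ has index two in $m\Z$, which is form (II).

Lemma~\ref{lem:types}(a), applied to $(1,0,-1)\in\Tb$, gives
$\Sigma\subseteq K$. The set $X$ consists of the middle entries of the triples
in $\Tx$, so $X=-X$ by Lemma~\ref{lem:types}(b). Finally, given $(a,d,b)\in\Tx$
and $e\in m\Z$, choose a triple $(c,e,-a)\in\Tb$. Then $e+d\in X$ by
Lemma~\ref{lem:types}(c).
\end{proof}

\section{Step 3: Parity in Case $\cO$}\label{sec:parity}

In this section $\C$ is case $\cO$, so that all blocks are pairs, and $m$ is as
in Proposition~\ref{prop:group}.

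\subsection{The Walk of a Partition}
Let $p\in\C$ have first point $\alpha$. Define the \emph{level} of a point by
$\ell(\alpha)\coloneqq0$ and $\ell(\gamma)\coloneqq\delta(\alpha,\gamma)$ for
$\gamma\neq\alpha$. By \eqref{eq:add},
\[
\delta(\gamma,\gamma')=\ell(\gamma')-\ell(\gamma)\qquad\text{if }\gamma<\gamma'.
\]
In particular, the levels of the two legs of a block differ by an element of
$K\cup L=m\Z$.

Regard each point $\gamma$ as a step from $\ell(\gamma)-\frac12\sigma(\gamma)$ to
$\ell(\gamma)+\frac12\sigma(\gamma)$. The distance between neighboring points is
the mean of their colors, so each step starts where the previous one ends. We
obtain a walk on $\frac12+\Z$, in which the steps passing over an integer $n$
are the points of level $n$.

\begin{lemma}[Parity Lemma]\label{lem:parity}
Let $j\in\Z$, and let $I$ be an interval of $(p,<)$ along which the walk leads
from $x$ to $y$. Suppose that an odd number of elements of $j+m\Z$ lie between
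$x$ and $y$. Then $p$ has a block $\{\gamma,\gamma'\}$ with $\gamma\in I$,
$\gamma'\notin I$ and $\ell(\gamma)\in j+m\Z$.
\end{lemma}

\begin{proof}
A walk from $x$ to $y$ passes over an integer an odd number of times if and only
if that integer lies between $x$ and $y$. So $I$ contains an odd number of points
with level in $j+m\Z$. The partner of such a point also has its level in
$j+m\Z$. Therefore these partners cannot all lie in $I$.
\end{proof}

\subsection{Consequences for $\Sigma$ and $X$}
We apply the Parity Lemma to three intervals: the whole partition, the inside of
a pair, and the gap between legs of two crossing pairs.

\begin{proposition}\label{prop:O}
In case $\cO$ the following hold.
\begin{enumerate}
\item $\Sigma\subseteq2m\Z$. If $L=\emptyset$, then $\Sigma=\{0\}$.
\item If $m\geq1$, then $\Z\setminus m\Z\subseteq X$.
\item If $1\leq m\in K$ or if $0\in L$, then $0\in X$.
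\item If $m=0$, then $\N\setminus X$ is closed under addition.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $L=\emptyset$, then all blocks have color sum $0$, so $\Sigma=\{0\}$. In
general we know $\Sigma\subseteq m\Z$, which settles the case $m=0$. Let $m\geq1$
and let $p\in\C$ have $\Sigma(p)=um\neq0$. Exactly $|u|$ multiples of $m$ lie
between the two ends of the walk of $p$. No block leaves the set of all points,
so $u$ is even by the Parity Lemma.

(b) and (c) Let $\{\alpha,\beta\}$ be a block of some $p\in\C$, let $(a,d,b)$ be
the type of $(\alpha,\beta)$, and rotate $\alpha$ to the first position. Along
$\oi\alpha\beta$ the walk leads from $a/2$ to $d-b/2$. A block with exactly one
leg $\gamma$ in this interval crosses $\{\alpha,\beta\}$, and then
$\ell(\gamma)\in X$. Since $X=X+m\Z$, the Parity Lemma shows that $j\in X$
whenever an odd number of elements of $j+m\Z$ lie between $a/2$ and $d-b/2$.

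If $m\geq1$, choose the block with $d=m$. The integers between $a/2$ and $m-b/2$
are $1,\ldots,m-1$, together with $0$ if $a=-1$ and with $m$ if $b=-1$. Each
non-zero residue class occurs once, which proves (b). If also $m\in K$, we can
choose $a\neq b$. Then the class of $0$ occurs once as well, so $0\in X$.

If $0\in L$, choose the block with $d=0$ and $a=b$. The only integer between
$a/2$ and $-a/2$ is $0$, so again $0\in X$.

(d) Let $i,j\in\N$ and $i+j\in X$. We show that $i\in X$ or $j\in X$. Choose
crossing blocks $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$ in some $p\in\C$ with
$\delta(\alpha,\beta)=i+j$, and rotate $\alpha$ to the first position. Since
$m=0$, both $\beta$ and $\beta'$ have level $i+j$. Exchanging them if necessary,
we may assume $\alpha<\beta<\alpha'<\beta'$.

Along $\oi\alpha\beta$ the walk starts at $\frac12$ or below and ends at
$i+j-\frac12$ or above, so $i$ lies between its ends. The Parity Lemma yields a
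third block $\{\gamma,\gamma'\}$ with $\alpha<\gamma<\beta<\gamma'$ and
$\ell(\gamma)=i$. Two possible positions of $\gamma'$ are shown here.
\begin{center}
\begin{tikzpicture}[x=1.2cm,y=0.4cm]
\draw[dotted] (-0.5,0)--(6.5,0);
\draw (0,0)--(0,4)--(4,4)--(4,0);
\draw (2,0)--(2,3)--(6,3)--(6,0);
\draw[dashed] (1,0)--(1,1.5)--(5,1.5)--(5,0);
\draw[dashed] (3,0)--(3,1.5);
\foreach \k/\lab in {0/\alpha,1/\gamma,2/\beta,3/\gamma',4/\alpha',5/\gamma',6/\beta'}
  \node[anchor=base] at (\k,-1.2) {$\lab$};
\end{tikzpicture}
\end{center}
If $\gamma'>\alpha'$, the new block crosses $\{\alpha,\alpha'\}$, and
$i=\delta(\alpha,\gamma)\in X$. If $\gamma'<\alpha'$, it crosses
$\{\beta,\beta'\}$, and $j=\delta(\gamma,\beta)\in X$.
\end{proof}

\section{Step 4: Synthesis}

\begin{theorem}\label{thm:main}
Every non-hyperoctahedral category $\C$ of two-colored partitions satisfies
$Z(\C)\in\mathsf Q$.
\end{theorem}

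\begin{proof}
Proposition~\ref{prop:FV} supplies $F$ and $V$. Take $m$ and the form of $(L,K)$
from Proposition~\ref{prop:group}. As a subgroup of $K$, the set $\Sigma$ equals
$um\Z$ in forms (I) and (III) and $2um\Z$ in form (II), for some $u\geq0$. From
$X=-X=X+m\Z$ we get
\[
\Z\setminus X=
\begin{cases}
\pm D+m\Z\ \text{ with }D\coloneqq\{0,\ldots,\lfloor m/2\rfloor\}\setminus X
  &\text{if }m\geq1,\\
\pm E\ \text{ with }E\coloneqq(\{0\}\cup\N)\setminus X&\text{if }m=0.
\end{cases}
\]
It remains to find the row of $Z(\C)$ in Definition~\ref{def:Q}.

\textbf{Case $\cB$.} For $m\geq1$, forms (I), (II) and (III) give rows 8, 9 and
10. For $m=0$, forms (I) and (III) give rows 11 and 12.

\textbf{Case $\cS$.} Since $0\in L$, only form (I) is possible. It gives row 13
for $m\geq1$ and row 14 for $m=0$.

\textbf{Case $\cO$ with $m\geq1$.} By Proposition~\ref{prop:O}(a), $\Sigma$ is a
subgroup of $2m\Z$, and it is trivial in form (III). By
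Proposition~\ref{prop:O}(b) and periodicity, $X$ is $\Z$ or $\Z\setminus m\Z$.
So form (II) gives row 2 or 3. In forms (I) and (III) we have $m\in K$, hence
$X=\Z$ by Proposition~\ref{prop:O}(c). These forms give rows 1 and 4.

\textbf{Case $\cO$ with $m=0$.} By Proposition~\ref{prop:O}(d), the set
$N\coloneqq\N\setminus X$ is a subsemigroup of $(\N,+)$, and $\Z\setminus X$ is
$\pm N$ or $\pm N\cup\{0\}$. So form (III) gives row 6 or 7. In form (I) we have
$0\in L$, hence $0\in X$ by Proposition~\ref{prop:O}(c). This gives row 5.
\end{proof}

\end{document}
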